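# A short proof of the Shannon–McMillan theorem along curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brettschneider showed that the rescaled information of a planar random field along the blowups of a curve converges to a mixture of the entropies along its tangent lines. We give a short proof. Dini's theorem reduces the information in any finite set of sites to a count of local patterns, and along a lattice line this count telescopes. The proof needs no skew product, no equidistribution theorem and no positivity assumption, and it covers rectifiable curves. We correct the normalization and the hypotheses of the original statement, with a counterexample for each correction. The same counting gives the surface-order lower bound for large deviations of attractive Gibbs measures.

## 1 Introduction

On large boxes, the information of a stationary random field grows like the volume, by the Shannon–McMillan theorems of Thouvenot [16] and Föllmer [5]. Föllmer and Ort [6] proved a counterpart for the boundaries of boxes, assuming a strong form of the 0-1 law. Brettschneider [3] extended it from boxes to planar curves. The purpose of this paper is to give a simpler proof of that extension.

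**Surface entropy.** Let $L_n$ be the lattice approximation of a polygon $\pi_n$ which follows the $n$-fold blowup of a curve $c$. The main result of [3] (Theorem 4.3 there and here) is that
$$
-\frac{\log P[\omega_{L_n}]}{\operatorname{length}\pi_n}\longrightarrow \frac1{\operatorname{length}c}\int_0^T h_{c'(t)}(P)\,dt\qquad\text{in }L^1(P).
$$
Here $c$ is parametrized by arc length, and $h_v(P)$ is the entropy per site along a line of direction $v$.

The statement printed in [3] is false if taken literally. Lengths must be measured in the maximum norm, and $h_v$ must be allowed to depend on the actual direction. The derivatives of the polygons must converge, their number of edges must be $o(n)$, and the curve must not retrace itself. Subsection 4.3 gives the counterexamples. In other respects our hypotheses are weaker: conditional probabilities need not be bounded below, and $c$ need not be piecewise smooth.

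**About the proof.** The argument in [3] passes from lines to segments, polygons and curves. It applies ergodic theorems to a skew product, separately for rational and irrational slopes, and has a further construction for corners. We use three observations instead.

*(i) Arbitrary sets.* The entropy at the origin given the sites in $J$ is a uniformly continuous function of $J$. Hence the information in any finite set is close in $L^1$ to a deterministic sum over its local patterns. This is the only probabilistic step.

*(ii) Lines.* Along a lattice line, such a sum telescopes. The error is bounded independently of slope, intercept and length.

*(iii) Curves.* Most sites of $L_n$ see only their own edge, so (ii) evaluates the sum in (i).

**Earlier work.** Squeezing a conditional law between two σ-algebras is the method of [6]. We add the observation that compactness makes it uniform in $J$. Similar uniformity is obtained from strong spatial mixing in [2, 12]. Comparison with a finite-memory approximation is classical [1, 7], and a variance estimate like Lemma 2.2 occurs in [3]. The telescoping identity is Hecke's [9]; see [4] for the bounded discrepancy of Sturmian words. Entropy in a direction goes back to Milnor [13]. Pointwise theorems along lattice strips and along geodesics in groups are proved in [11] and [14].

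**Outline of the paper.** Sections 2, 3 and 4 carry out steps (i), (ii) and (iii), and the proof is complete at the end of Subsection 4.2. Sections 5 and 6 treat the application to large deviations.

## 2 Random fields

Let $\Upsilon$ be a finite set and $P$ a probability measure on $\Omega=\Upsilon^{\mathbb Z^2}$, invariant under the shifts $\theta_x\omega=\omega(\cdot+x)$. Write $\mathcal F_J=\sigma(\omega_J)$ and $V_k=[-k,k]^2\cap\mathbb Z^2$. Unless stated otherwise, distances and lengths refer to the maximum norm $\|\cdot\|$.

In Sections 2–4 we assume the *strong 0-1 law* of [6]:
$$
\bigcap_k\mathcal F_{J\cup V_k^c}=\mathcal F_J\quad\text{mod }P,\qquad\text{for every }J\subseteq\mathbb Z^2 .
$$
The case $J=\emptyset$ is tail triviality.

The *information* in a finite set $L$ is $\mathcal I(L)=-\log P[\omega_L]$. For $J\subseteq\mathbb Z^2$ define the conditional entropies
$$
g(J)=H(\omega_0\mid\mathcal F_J),\qquad g_k(J)=g(J\cap V_k).
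$$
They take values in $[0,\log|\Upsilon|]$ and decrease as $J$ grows. Call a set function $\phi$ *$k$-local* if $\phi(J)=\phi(J\cap V_k)$ for all $J$.

**Lemma 2.1.** *The numbers $\delta_k:=\sup_J\,(g_k(J)-g(J))$ tend to $0$.*

**Proof.** We have $0\le g_k(J)-g(J)\le\Delta_k(J):=g(J\cap V_k)-g(J\cup V_k^c)$. The function $\Delta_k$ is $k$-local, hence continuous on the compact space $\{0,1\}^{\mathbb Z^2}$ of all subsets, and it decreases in $k$. By martingale convergence and the strong 0-1 law, both of its terms tend to $g(J)$. By Dini's theorem, $\Delta_k\to0$ uniformly. ∎

The next lemma uses only stationarity and tail triviality.

**Lemma 2.2.** *Let $\mathcal G$ be a finite family of functions, each depending on finitely many sites. For every $\varepsilon>0$ there is a $C$ such that, for all finite $L$ and all choices of $f_x\in\mathcal G$,*
$$
E\Big|\sum_{x\in L}(f_x\circ\theta_x-Ef_x)\Big|\le\varepsilon|L|+C .
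$$

**Proof.** Let $f,f'\in\mathcal G$. Given $m$, for all large $\|u\|$ we have
$$
|\operatorname{Cov}(f,f'\circ\theta_u)|\le\sup|f'|\cdot E\big|E[f\mid\mathcal F_{V_m^c}]-Ef\big| .
$$
The right side tends to $0$ as $m\to\infty$, by tail triviality. So these covariances are at most $\varepsilon^2/4$ outside a finite set of $u$. The variance of the sum is therefore at most $\varepsilon^2|L|^2/4+C'|L|$. Take square roots. ∎

For a list of sites $x_1,\dots,x_N$, with repetitions allowed, define the *past* of the $i$th entry by
$$
J_i=\{x_1,\dots,x_{i-1}\}-x_i .
$$

**Theorem 2.3.** *For every $k\ge1$ and $\varepsilon>0$ there is a $C$ such that, for every list, the set $L=\{x_1,\dots,x_N\}$ satisfies*
$$
E\Big|\mathcal I(L)-\sum_{i=1}^N g_k(J_i)\Big|\le(\delta_k+\varepsilon)N+C .
$$

**Proof.** A repeated entry has $0\in J_i$, so $g_k(J_i)=0$, and we may delete it. Put $K_i=J_i\cap V_k$ and
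$$
q(\omega_L)=\prod_i P[\omega_{x_i}\mid\omega_{x_i+K_i}],
$$
choosing conditional laws arbitrarily on null configurations. Each factor is a distribution for one spin given earlier ones, so $q$ is a probability on $\Upsilon^L$.

Thus $Y=\log(P[\omega_L]/q(\omega_L))$ satisfies $Ee^{-Y}\le1$. By the chain rule, $EY=\sum_i(g_k(J_i)-g(J_i))\le\delta_kN$. Since $|y|\le y+2e^{-y}$ for all real $y$,
$$
E\big|\mathcal I(L)+\log q(\omega_L)\big|=E|Y|\le\delta_kN+2 .
$$
Finally, $-\log q=\sum_i f_{K_i}\circ\theta_{x_i}$ almost surely, where $f_K=-\log P[\omega_0\mid\omega_K]$, set to $0$ on null configurations. There are finitely many functions $f_K$ with $K\subseteq V_k$, and $Ef_{K_i}=g_k(J_i)$. Apply Lemma 2.2. ∎

## 3 Entropy along lines

We write $[\cdot]$ for the integer part, taken in each coordinate, and $\{\cdot\}$ for the fractional part. A *direction* is a vector $v$ with $\|v\|=1$. A coordinate in which $v$ equals $\pm1$ is a *main coordinate*.

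The lattice line through $p\in\mathbb R^2$ in direction $v$ consists of the sites $[p+jv]$, $j\in\mathbb Z$. Its past, seen from $[p]$, is
$$
J(v,p)=\big\{[p-jv]-[p]:\ j\ge1\big\}.
$$
This set is $\mathbb Z^2$-periodic in $p$, and its $j$th point has norm $j$. For a bounded measurable set function $\phi$, put
$$
\bar\phi(v)=\int_{[0,1)^2}\phi(J(v,p))\,dp .
$$

The *specific entropy in direction $v$* is $h_v=h_v(P):=\bar g(v)$. For $w\neq0$ we set $h_w=h_{w/\|w\|}$.

If $v=(1,\lambda)$ and $p=(s,t)\in[0,1)^2$, then $J(v,p)=\{(z,[\lambda z+t]):z\le-1\}$. So $h_v$ is the entropy $h_\lambda(P)$ of [3]. For rational $\lambda$ with denominator $b$, the integrand is constant for $t\in[\nu/b,(\nu+1)/b)$, which gives the finite average found there.

**Lemma 3.1.** *Let $\phi$ be $k$-local with $0\le\phi\le M$. Then $\bar\phi$ is continuous, and for all $v$, $p$ and $N$,*
$$
\Big|\sum_{i=0}^{N-1}\phi(J(v,p+iv))-N\bar\phi(v)\Big|\le Mk^2 .
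$$

**Proof.** Fix $v$. For almost every $p$, none of $p-v,\dots,p-kv$ has an integer coordinate. Then $J(w,p)\cap V_k$ is constant for directions $w$ near $v$. Continuity follows by dominated convergence.

For the estimate, assume $v=(\pm1,\lambda)$; otherwise exchange the coordinates. Then $\phi(J(v,p))=\psi(t)$ depends only on the second coordinate $t$ of $p$, through the integers $[\{t\}-j\lambda]$ with $1\le j\le k$. On $[0,1)$, $\psi$ is therefore a right-continuous step function with jumps only at the points $\{j\lambda\}$. Hence there are $b_j$ with $|b_j|\le M$ such that
$$
\psi(t)-\bar\phi(v)=\sum_{j=1}^k b_j\big(1_{\{t\}<\{j\lambda\}}-\{j\lambda\}\big)=\sum_{j=1}^k b_j\big(\{t-j\lambda\}-\{t\}\big).
$$
Replace $t$ by $t+i\lambda$ and sum over $0\le i<N$. The $j$th bracket telescopes to a difference of two sums of $j$ fractional parts, so it has modulus at most $j$. ∎

**Theorem 3.2.** *As $N\to\infty$,*
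$$
\frac1N\,\mathcal I\big(\{[p+jv]:0\le j<N\}\big)\longrightarrow h_v
$$
*in $L^1(P)$, uniformly in $p$ and $v$. The function $h_v$ is continuous, and $h_{-v}=h_v$.*

**Proof.** List the sites in order of $j$. For $j\ge k$, the past of $[p+jv]$ agrees with $J(v,p+jv)$ in $V_k$. Apply Theorem 2.3 and Lemma 3.1, and use
$$
|\bar g_k(v)-h_v|\le\delta_k. \tag{1}
$$
The $L^1$-error is at most $2\delta_k+\varepsilon+O(1/N)$, uniformly in $p$ and $v$. Continuity also follows from (1). Reading the same segment backwards gives $h_{-v}=h_v$. ∎

## 4 Entropy along general shapes

### 4.1 Polygons

A *polygon* $\pi$ is a piecewise linear curve, and $\#\pi$ denotes its number of edges. Write an edge of length $\ell$ as $\{u+sv:0\le s\le\ell\}$, where $u$ is either endpoint and $v$ is a direction.

A *lattice approximation* of the edge is any list
$$
[p+jv],\quad 0\le j<N,\qquad\text{with }\|p-u\|\le2\text{ and }|N-\ell|\le1 .
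$$
The *standard* one takes the points of the edge with integer main coordinate and rounds the other coordinate down, as in [3]. Rounding up is covered as well. A lattice approximation of $\pi$ is obtained by concatenating such lists, one for each edge.

Let $Z_k(\pi)$ be the total length of those parts of the edges which lie within distance $k+7$ of another edge.

**Lemma 4.1.** *Let $\phi$ be $k$-local with $k\ge1$ and $0\le\phi\le M$. If the edges of $\pi$ have lengths $\ell_r$ and are listed in directions $v_r$, then*
$$
\Big|\sum_i\phi(J_i)-\sum_r\ell_r\,\bar\phi(v_r)\Big|\le M\big(3k^2\,\#\pi+Z_k(\pi)\big).
$$

**Proof.** Consider an entry $[p+jv]$ with $j\ge k$. Its past agrees with $J(v,p+jv)$ in $V_k$, unless an entry of another edge lies within distance $k$ of it.

Every entry $[p+jv]$ is within distance $3$ of the point $u+jv$ of its own edge. So in the exceptional case, the unit piece $\{u+sv:j-1<s\le j\}$ counts towards $Z_k(\pi)$. Different entries give different pieces.

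Thus replacing every past by the past of the corresponding line changes at most $k\,\#\pi+Z_k(\pi)$ terms. Now apply Lemma 3.1 to each edge and use $|N-\ell|\le1$. ∎

### 4.2 Curves

Let $c:[0,T]\to\mathbb R^2$ be absolutely continuous and of positive length. We say that $c$ *does not retrace itself* if, for almost every $t$ with $c'(t)\ne0$, no $s\neq t$ has $c(s)=c(t)$. Crossings and cusps are allowed.

We consider polygons $\pi_n:[0,nT]\to\mathbb R^2$ such that
$$
\int_0^T\|\pi_n'(nt)-c'(t)\|\,dt\to0,\qquad \#\pi_n=o(n). \tag{2}
$$
For example, inscribe $\pi_n$ in the blowup $B_nc(t)=n\,c(t/n)$, using $[\sqrt n]$ equal parameter steps. The derivatives are then piecewise averages of $c'$, and these converge in $L^1$. If $c$ is itself a polygon, we may take $\pi_n=B_nc$.

**Lemma 4.2.** *Suppose that $c$ does not retrace itself and that (2) holds.*

*(a) For every $k$, $Z_k(\pi_n)=o(n)$.*

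*(b) If $\Psi$ is a continuous even function of the direction, then*
$$
\frac1n\sum_r\ell_r\Psi(v_r)\longrightarrow\int_0^T\|c'\|\,\Psi\big(c'/\|c'\|\big)\,dt ,
$$
*where the sum runs over the edges of $\pi_n$.*

**Proof.** Put $c_n(t)=\pi_n(nt)/n$, so that $c_n'\to c'$ in $L^1$. The left side in (b) is $\int\sigma(c_n')\,dt$, where $\sigma(w)=\|w\|\Psi(w/\|w\|)$ and $\sigma(0)=0$. Since $\sigma$ is continuous and of linear growth, (b) follows.

For (a), define
$$
\rho(t)=\inf_{s\ne t}\frac{\|c(s)-c(t)\|}{|s-t|},\qquad m_n(t)=\sup_{s\ne t}\frac1{|s-t|}\Big|\int_t^s\|c_n'-c'\|\Big| .
$$
If $c'(t)\neq0$ and $c(t)$ is visited only once, then $\rho(t)>0$: use the derivative for $s$ near $t$, and compactness for the other $s$. Moreover, $m_n\to0$ in measure, by the Hardy–Littlewood maximal inequality. (This is trivial if $c_n'\to c'$ uniformly.)

Let $G_n$ be the set of $t$ for which $\pi_n(nt)$ counts towards $Z_k(\pi_n)$, and fix $\eta>0$. Suppose that $t\in G_n$, $\rho(t)>2\eta$ and $m_n(t)\le\eta$. Then some parameter $s$ on another edge satisfies
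$$
\frac{k+7}n\ge\|c_n(s)-c_n(t)\|\ge\eta\,|s-t| .
$$
So $t$ is within $(k+7)/(\eta n)$ of a breakpoint of $c_n$. There are $o(n)$ breakpoints, so the measure of $G_n\cap\{\rho>2\eta\}$ tends to $0$. Therefore
$$
\limsup_n\frac{Z_k(\pi_n)}n=\limsup_n\int_{G_n}\|c_n'\|\,dt\le\int_{\{\rho\le2\eta\}}\|c'\|\,dt .
$$
The right side tends to $0$ with $\eta$. ∎

**Theorem 4.3.** *Let $P$ be stationary and satisfy the strong 0-1 law. Let $c$ be an absolutely continuous curve of positive length which does not retrace itself. Let $\pi_n$ satisfy (2), and let $L_n$ be the set of sites in any lattice approximation of $\pi_n$. Then*
$$
\frac{\mathcal I(L_n)}{\operatorname{length}\pi_n}\longrightarrow h_c(P):=\frac1{\operatorname{length}c}\int_0^T\|c'(t)\|\,h_{c'(t)}(P)\,dt\qquad\text{in }L^1(P).
$$
*The same holds with $|L_n|$ in the denominator.*

**Proof.** By (2), both $\operatorname{length}\pi_n$ and the number of entries in the list equal $n\operatorname{length}c+o(n)$. Fix $k$. Lemmas 4.1 and 4.2 give
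$$
\frac1n\sum_i g_k(J_i)=\frac1n\sum_r\ell_r\,\bar g_k(v_r)+o(1),\qquad \frac1n\sum_r\ell_r\,h_{v_r}\longrightarrow\int_0^T\|c'\|\,h_{c'}\,dt .
$$
By Theorem 2.3 and (1),
$$
\limsup_n E\Big|\frac{\mathcal I(L_n)}n-\int_0^T\|c'\|\,h_{c'}\,dt\Big|\le2\delta_k\operatorname{length}c .
$$
Let $k\to\infty$. For the last assertion, apply Lemma 4.1 to $\phi(J)=1_{0\notin J}$. Here $\sum_i\phi(J_i)=|L_n|$ and $\bar\phi=1$, so $|L_n|=\operatorname{length}\pi_n+o(n)$. ∎

When $\|c'\|=1$, this is the formula in the introduction. Taking $\pi_n=B_nc$ for a polygon $c$ gives the theorem along polygons.

### 4.3 The hypotheses

We compare Theorem 4.3 with the statement printed in [3], using two fields.

The first consists of independent fair bits, so that $h_v=\log2$ for all $v$.

In the second, the rows are independent stationary two-state Markov chains with flip probability $1/4$. Let $H_d$ be the entropy of a spin given the spin $d$ steps to its left. It increases strictly with $d$. We have $h_{(1,0)}=H_1<\log 2=h_{(0,1)}$.

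Both fields have conditional probabilities bounded below, and both satisfy the strong 0-1 law. Indeed, the conditional law of a finite window depends only on the nearest given spins in each of its rows, and the influence of distant spins decays exponentially.

*(a) Length.* For the first field and a diagonal segment, the information per unit of Euclidean length tends to $(\log2)/\sqrt2$. The formula with Euclidean lengths would give $\log2$.

*(b) Retracing.* For the first field and a segment traversed twice, the limit is $(\log2)/2$.

*(c) Direction.* In [3], a direction of angle $\vartheta$ enters only through $\min(|\tan\vartheta|,|\cot\vartheta|)$. The second field shows that this requires a symmetry of $P$. For fields invariant under the lattice symmetries, the two definitions agree.

*(d) Convergence of derivatives.* In [3], the uniform distance between the derivatives is divided by $\operatorname{length}\pi_n$ before it is required to vanish. This would let vertical segments approximate a horizontal one, and the conclusion would fail for the second field. The proof in [3] uses the condition without that factor.

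*(e) Number of edges.* Take the second field, $c(t)=(t,1)$ on $[0,1]$, and an odd integer $m$. Let $\pi_n$ interpolate the points $(jm,\,n+(-1)^j/n)$ up to abscissa $n$. The derivatives converge uniformly, and $\#\pi_n\le n/m+1$. The standard approximation consists of runs of $m$ sites, alternately in rows $n$ and $n-1$. Its entropy per site tends to
$$
H_1+\frac{H_{m+1}-H_1}m>H_1=h_c(P).
$$
So $o(n)$ in (2) cannot be replaced by $\varepsilon n$ for any $\varepsilon>0$.

The last obstruction comes only from rational tangents.

**Corollary 4.4.** *In Theorem 4.3, suppose that $c$ is piecewise $C^1$ with $\|c'\|=1$, and that its slope is irrational almost everywhere. If $\pi_n'(nt)\to c'(t)$ uniformly and $L_n$ is the standard approximation, then no bound on $\#\pi_n$ is needed.*

**Proof.** Cut $\pi_n$ into arcs at the parameters $m,2m,\dots$. Let $L_{n,m}$ be the standard approximation of the polygon formed by their chords.

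Fix $\eta>0$. Call an arc *good* if, on the corresponding parameter interval, $c$ is $C^1$ and its slope over the main axis stays $\eta$ away from all fractions with denominator at most $2m$. For large $n$, a good arc and its chord are graphs over the same interval of length at most $2m$, and they differ by $o(1)$, uniformly over good arcs. Their roundings differ only where the chord passes within $o(1)$ of a lattice point. This happens at most once, by the condition on the slope.

Any other arc contributes $O(m)$ sites. The proportion of such arcs vanishes as $n\to\infty$ and then $\eta\to0$. Hence $\limsup_n|L_n\triangle L_{n,m}|/n\le2T/m$.

Let $m=m_n\to\infty$ slowly. The chord polygons then satisfy (2), and $|L_n\triangle L_{n,m_n}|=o(n)$. Finally, $\mathcal I$ increases with the set, so $E|\mathcal I(L)-\mathcal I(L')|\le|L\triangle L'|\log|\Upsilon|$. ∎

## 5 Gibbs measures and relative entropies

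Let $\Upsilon$ be totally ordered, with extreme elements $-$ and $+$. Fix a stationary nearest-neighbour potential which is *attractive*: its Boltzmann weights, as functions of the interior and boundary spins, satisfy $w(\xi\vee\eta)\,w(\xi\wedge\eta)\ge w(\xi)\,w(\eta)$. Let $\gamma_V^\eta$ be the Gibbs distribution in a finite set $V$ with boundary condition $\eta$.

For positive distributions on $\Upsilon$, write $\mu\preceq\nu$ if $\nu/\mu$ is increasing. This implies stochastic domination, and it is preserved under mixing in either argument. Relative entropy is denoted by $H(\mu,\nu)$. We use two standard facts.

* The measure $\gamma_V^\eta$ increases stochastically with $\eta$. The measures $\gamma^-_{V_k}$ increase, and the measures $\gamma^+_{V_k}$ decrease, to stationary tail-trivial Gibbs measures $P^-$ and $P^+$ [8, 15].
* The one-site marginals of $\gamma_V^\eta$ are bounded below by a constant $\kappa>0$. They are $\preceq$-increasing in $\eta$, because summing out variables preserves the inequality for $w$ [10].

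For $0\notin J$, let $\mu^\pm_{k,J}(\omega)$ be the marginal at $0$ of the Gibbs distribution in $V_k\setminus J$, with boundary condition $\omega$ on $J\cap V_k$ and $\pm$ outside $V_k$. Let $P_0[\,\cdot\mid\mathcal F_K]$ be the conditional law of $\omega_0$ under a Gibbs measure $P$. Averaging over the spins outside $V_k$ gives
$$
\mu^-_{k,J}\preceq P_0[\,\cdot\mid\mathcal F_K]\preceq\mu^+_{k,J}\qquad\text{whenever }K\cap V_k=J\cap V_k. \tag{3}
$$
For the same reason, $\mu^\pm_{k,J}(\omega)$ is monotone in $k$, with a limit $\mu^\pm_J(\omega)$ for every $\omega$.

If $f$ is increasing on $\Upsilon$, then $\mu^-_{k,J}(f)$ is increasing in $\omega$. Its $P^-$-mean is therefore at least its $\gamma^-_{V_k}$-mean, which is $\gamma^-_{V_k}(f(\omega_0))$. This tends to $E^-f(\omega_0)$. Taking indicators for $f$ and using (3), we obtain
$$
E^-\big\|P^-_0[\,\cdot\mid\mathcal F_K]-\mu^-_{k,K}\big\|_{\rm TV}\longrightarrow0\qquad\text{uniformly in }K\not\ni0. \tag{4}
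$$
The same holds for $+$. So $\mu^\pm_J$ is a version of $P_0^\pm[\,\cdot\mid\mathcal F_J]$, and we use these versions. Put
$$
g_k^*(J)=E^-H(\mu^-_{k,J},\mu^+_{k,J}),\qquad g^*(J)=\lim_k g_k^*(J)=E^-H(\mu^-_J,\mu^+_J),
$$
with value $0$ if $0\in J$. The function $g_k^*$ is $k$-local and at most $\log(1/\kappa)$.

The *specific relative entropy in direction $v$* is
$$
h_v(P^-,P^+)=\min\big(\overline{g^*}(v),\,\overline{g^*}(-v)\big).
$$
In [3] the past is taken on one fixed side of the line. Taking the minimum can only improve the bound below.

**Lemma 5.1.** *There are $\varepsilon_k\to0$ with the following property. Let $K,K'\not\ni0$ be finite sets which agree in $V_k$, and let $\omega$ be a random configuration with $\omega_K$ distributed as under $P^-$. Then*
$$
E\,H\big(P^-_0[\,\cdot\mid\omega_K],\,P^+_0[\,\cdot\mid\omega_{K'}]\big)\le g_k^*(K)+\varepsilon_k .
$$

**Proof.** Write $\mu^\pm=\mu^\pm_{k,K}$ and $\nu=P^+_0[\,\cdot\mid\omega_{K'}]$. Relative entropy is Lipschitz on distributions bounded below by $\kappa$. By (4), we may therefore replace the first argument by $\mu^-$ at a cost $\varepsilon_k$. By (3), $\mu^-\preceq\nu$ and $\log(\nu/\mu^+)$ is decreasing. As in [6], this gives
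$$
H(\mu^-,\mu^+)-H(\mu^-,\nu)=\mu^-\Big(\log\frac\nu{\mu^+}\Big)\ge\nu\Big(\log\frac\nu{\mu^+}\Big)\ge0 .\qquad∎
$$

## 6 The lower bound

Let $R_n=|V_n|^{-1}\sum_{x\in V_n}\delta_{\theta_x\omega}$ be the empirical field, and let $P^\alpha=\alpha P^-+(1-\alpha)P^+$. The outer boundary of $V_n$ has $|\partial V_n|=4(2n+1)$ sites.

**Theorem 6.1.** *Let $A$ be a weakly open set of probability measures on $\Omega$ which contains $P^\alpha$. Let $c$ be a rectifiable Jordan curve in $[-\frac12,\frac12]^2$, parametrized by arc length and enclosing area $\alpha$. Then*
$$
\liminf_n\frac1{|\partial V_n|}\log P^+[R_n\in A]\ge-\frac14\int_0^T\|c'(t)\|\,h_{c'(t)}(P^-,P^+)\,dt .
$$

For Euclidean arc length, $\|c'\|=(1+\lambda^2)^{-1/2}$, where $\lambda$ is the slope over the main axis. Optimizing over $\alpha$ and $c$ therefore gives the bound of [3, Theorem 6.2], with two amendments. The average along $c$ is taken in the maximum norm, as above. Also, $c$ must fit into the unit square. The proof in [3] needs this too, and we claim nothing for other curves.

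**Proof.** We use the change of measure from [3, 6].

*Separation.* Inscribe $\pi_n$ in $B_{2n}c$ with $[\sqrt n]$ equal steps. These polygons satisfy (2) for the curve $2c$. Let $S_n$ consist of the standard lattice approximation of $\pi_n$ together with the $O(\sqrt n)$ sites within distance $2$ of a vertex.

Every nearest-neighbour bond meeting $\pi_n$ has an endpoint in $S_n$. Indeed, suppose it meets an edge on the line $y=\lambda x+a$ with $|\lambda|\le1$. The function $\lambda x+a-y$ changes by at most $1$ along the bond, so it takes a value in $[0,1)$ at one endpoint. That endpoint is in the approximation of the edge or within distance $2$ of a vertex. Steep edges are treated symmetrically.

Among the sites of $V_n$ at distance more than $n^{2/3}$ from $B_{2n}c$, let $C_n$ be those inside the curve and $D_n$ those outside. Then $|C_n|/|V_n|\to\alpha$ and $|D_n|/|V_n|\to1-\alpha$.

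The polygon stays within $O(\sqrt n)$ of the curve at corresponding parameters. So for large $n$ its winding number is $\pm1$ on $C_n$ and $0$ on $D_n$. The sites outside $S_n$ with nonzero winding number thus form a finite set which contains $C_n$, misses $D_n$, and has its boundary in $S_n$. By the Markov property,
$$
P^+[\omega_{C_n}\mid\omega_{S_n\cup D_n}]=P^-[\omega_{C_n}\mid\omega_{S_n}]. \tag{5}
$$

*Entropy.* Let $Q_n=P^-_{C_n\cup S_n}\otimes P^+_{D_n}$, and let $\mathcal H_n$ be its relative entropy with respect to $P^+$ on these sites. Apply the chain rule in the order $D_n$, $S_n$, $C_n$. The first group contributes nothing, and by (5) neither does the last.

Fix $k$, and list each edge in the direction which gives the smaller value of $\overline{g_k^*}$. List the $O(\sqrt n)$ extra sites last; each contributes at most $\log(1/\kappa)$. For large $n$, the distance from $D_n$ to $S_n$ exceeds $k$. So Lemma 5.1 gives
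$$
\mathcal H_n\le\sum_i\big(g_k^*(J_i)+\varepsilon_k\big)+O(\sqrt n).
$$
Apply Lemmas 4.1 and 4.2 with $\Psi(v)=\min(\overline{g_k^*}(v),\overline{g_k^*}(-v))$, and let $k\to\infty$. By dominated convergence,
$$
\limsup_n\frac{\mathcal H_n}n\le2\int_0^T\|c'\|\,h_{c'}(P^-,P^+)\,dt. \tag{6}
$$

*Typicality.* Choose $\varepsilon>0$, an integer $m$ and finitely many $\mathcal F_{V_m}$-measurable functions $f$ such that $A$ contains every measure whose means of these functions are within $\varepsilon$ of those of $P^\alpha$. Let $C_n'=\{x:x+V_m\subseteq C_n\}$, and define $D_n'$ likewise. Let $\Lambda_n$ be the event that, for each $f$,
$$
\Big|\sum_{x\in C_n'}(f\circ\theta_x-E^-f)\Big|+\Big|\sum_{x\in D_n'}(f\circ\theta_x-E^+f)\Big|\le\frac\varepsilon2|V_n| .
$$
For large $n$, $\Lambda_n\subseteq\{R_n\in A\}$. Lemma 2.2, applied to $P^-$ and $P^+$, gives $Q_n[\Lambda_n]\to1$.

Relative entropy decreases on passing to the partition $\{\Lambda_n,\Lambda_n^c\}$. Hence
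$$
-\,Q_n[\Lambda_n]\,\log P^+[\Lambda_n]\le\mathcal H_n+\log2 .
$$
Divide by $|\partial V_n|\sim8n$ and use (6). ∎
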